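\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\one}{1_{\bL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\KS}{\mathrm{KS}^{\bb}}
\newcommand{\ii}{\sqrt{-1}}

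\begin{document}

\title[Berglund--H\"ubsch mirrors in higher dimensions]{Berglund--H\"ubsch mirrors of invertible polynomials in higher dimensions via Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Choa and Jeong obtained the transpose $W^T$ of an invertible curve singularity $W$ from two disc counts in the quotient of its Milnor fiber. We prove the corresponding theorem for all invertible singularities in $n\geq 3$ variables, with no condition on the weights. Sheridan's immersed sphere is weakly unobstructed in the quotient, its disc potential is $W^T+x_0x_1\cdots x_n$, and the Kodaira--Spencer map sends the monodromy orbit to a nonzero multiple of $x_0$.

We also identify the monodromy orbit, up to sign, with Seidel's count of sections. That count makes sense for non-isolated singularities. We compute it for every invertible polynomial of degree at least two in each variable, and find that the construction returns $W^T$ if and only if $W$ is reduced.
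\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We start from three families of polynomials, in which all exponents $a_i$ are at least two.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
\textbf{Type} & $W$ & $W^T$\\ \hline
\textit{Fermat} & $z_1^{a_1}$ & $x_1^{a_1}$\\ \hline
\textit{Chain} & $z_1^{a_1}z_2+\dots+z_{k-1}^{a_{k-1}}z_k+z_k^{a_k}$ & $x_1^{a_1}+x_1x_2^{a_2}+\dots+x_{k-1}x_k^{a_k}$\\ \hline
\textit{Loop} & $z_1^{a_1}z_2+\dots+z_{k-1}^{a_{k-1}}z_k+z_k^{a_k}z_1$ & $x_kx_1^{a_1}+x_1x_2^{a_2}+\dots+x_{k-1}x_k^{a_k}$
\end{tabular}
\end{center}
An \emph{invertible singularity} is a Thom--Sebastiani sum of such polynomials (see \cite{KS} for the classification). More generally, an \emph{invertible polynomial} and its Berglund--H\"ubsch transpose \cite{BH} are
\[
W=\sum_{i=1}^n\prod_{j=1}^n z_j^{a_{ij}},\qquad W^T=\sum_{j=1}^n x^{\alpha_j},\qquad x^{\alpha_j}=\prod_{i=1}^n x_i^{a_{ij}},
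\]
where $A=(a_{ij})$ has nonnegative integer entries and nonzero determinant. Such a $W$ may have non-isolated singularities, and its weights need not be positive. We write $M_W=W^{-1}(1)$ for the Milnor fiber and $G_W$ for the group of diagonal symmetries.

For $n=2$, Cho, Choa and Jeong \cite[Theorems 1.3 and 5.4]{CCJ24} found $W^T$ in the Floer theory of the orbifold $[M_W/G_W]$. Seidel's immersed circle has a disc potential $W_\bL$ in three variables. The monodromy determines a Hamiltonian orbit $\Gamma_W$, whose Kodaira--Spencer image is a polynomial $g$. The restriction of $W_\bL$ to $\{g=0\}$ is $W^T$. Their proof lists polygons on a surface, one type at a time.

We prove this theorem in all higher dimensions and determine how far it extends beyond isolated singularities. Throughout, $n\geq 3$ and
\begin{equation}\tag{H}\label{H}
\text{every column of $A$ has an entry that is at least two.}
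\end{equation}
Every invertible singularity satisfies \eqref{H}, which replaces the convention $p,q\geq2$ of \cite{CCJ24}.

\subsection{Pertinent works}
Sheridan constructed an immersed Lagrangian sphere in the higher-dimensional pair of pants, and computed its $A_\infty$-algebra \cite{Sh11} and its first-order deformation in projective space \cite{Sh15}. These computations are our starting point. He also expressed the deformation classes of a branched cover as products of deformation classes. Proposition \ref{prop:tangency} adapts that idea to simultaneous tangency with several hyperplanes. Weak bounding cochains for his sphere in Fermat hypersurfaces appear in \cite{Sh16}, and deformation classes of toric divisors in \cite{SS}.

The potential $W^T+x_0\cdots x_n$ is the mirror of $M_W$ predicted by Lekili and Ueda \cite{LU18}. Gammage \cite{Ga} proved a $\Z/2$-graded form of their conjecture for Fermat sums, and in general assuming a conjecture on perverse schobers. Lekili and Ueda \cite[\S4]{LU24} identify the $A_\infty$-algebra of the lifted sphere with the expected mirror algebra. They use a versality argument whose first-order input is \cite[Lemma 4.22 and Assumption 5.3]{Sh20}. We do not use that assumption. These works do not compute the image of the monodromy orbit.

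The orbit $\Gamma_W$ was introduced in \cite{CCJ20}. A second description of monodromy, due to Seidel \cite{Se03,Se08}, counts holomorphic sections of $W$; see also \cite{JYZ}. Agreement of the two is conjectured in the introduction of \cite{CCJ20} and in \cite[\S1.1]{BCCJ}, where a proof is announced for later work. For curves, \cite{CCJ24} computes with $\Gamma_W$ by Tonkonog's domain stretching \cite{To}. We use sections instead.

\subsection{Results of the paper}
Sheridan's sphere defines an immersed Lagrangian $\bL$ in $[M_W/G_W]$. Its Floer complex has odd generators $X_0,\dots,X_n$ and a generator $\one$ representing the unit. We call $\bb=\sum x_iX_i$ a \emph{weak bounding cochain with potential $W_\bL$} if $\sum_k m_k(\bb,\dots,\bb)=W_\bL\cdot\one$. In the next two theorems the $X_i$ have been rescaled by roots of unity, and $\zeta$ is a root of unity.

\begin{thm}\label{thm:main}
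Let $W$ be an invertible singularity in $n\geq3$ variables.
\begin{enumerate}
\item The cochain $\bb$ is a weak bounding cochain with potential
\[W_\bL=W^T(x_1,\dots,x_n)+x_0x_1\cdots x_n.\]
\item The Kodaira--Spencer map, with coefficients in the completed Jacobian ring of $W_\bL$, satisfies $\KS(\Gamma_W)=\zeta x_0\cdot\one$.
\item At the cochain level, the coefficient $g$ of $\one$ in $\KS(\Gamma_W)$ is $x_0$ times an invertible power series, for any Floer data defining the closed-open map. In particular $W_\bL|_{g=0}=W^T$.
\end{enumerate}
\end{thm}

The theorem covers the log Fano, log Calabi--Yau and log general type cases alike. When the singularity is not isolated, the Reeb orbit $\Gamma_W$ is not available. One can still count holomorphic sections of $W:\C^n\to\C$ over the unit disc. This gives a Hochschild cocycle $\fs$ of $CF^\bullet(\bL,\bL)$, the \emph{monodromy cocycle}. Let $o_j=\min_i a_{ij}$ be the order of vanishing of $W$ along $\{z_j=0\}$.

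\begin{thm}\label{thm:general}
Let $W$ be any invertible polynomial in $n\geq3$ variables satisfying \eqref{H}.
\begin{enumerate}
\item The cochain $\bb$ is a weak bounding cochain with potential
\[W_\bL=x_0x_1\cdots x_n+\sum_{o_j=0}x^{\alpha_j}.\]
\item We have $\sum_k\fs_k(\bb,\dots,\bb)=\zeta g\cdot\one$, where
\[g=x_0-\sum_{o_j=1}\frac{x^{\alpha_j}}{x_1\cdots x_n}.\]
\item The restriction $W_\bL|_{g=0}$ is $\sum_{o_j\leq1}x^{\alpha_j}$. It equals $W^T$ if and only if $W$ is reduced.
\end{enumerate}
\end{thm}

Read at $n=2$, these formulas give exactly the Fermat, chain and loop answers of \cite{CCJ24}. Thus the extra terms of $g$ found there come from variables that divide $W$. For $W=z_1z_2z_3(z_1+z_2+z_3)$ we get $W_\bL=x_0x_1x_2x_3$ and $g=x_0-x_1-x_2-x_3$, so all of $W^T$ comes from the monodromy. For $W=z_1^2z_2^2z_3^2(z_1+z_2+z_3)$ the restriction is zero.

The two theorems are linked by the following case of the conjecture mentioned above.

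\begin{thm}\label{thm:seidel}
For an invertible singularity in $n\geq 3$ variables, Seidel's section class equals $\pm\Gamma_W$, and $\fs$ is cohomologous to $\pm\CO(\Gamma_W)$.
\end{thm}

We do not treat the categorical equivalences of \cite{CCJ24}. We also leave out polynomials that are linear in some variable, since $\bL$ may then bound teardrops.

\subsection{Structure of the paper}
Section \ref{sec:cover} relates $M_W$ to the pair of pants, and Section \ref{sec:floer} sets up the moduli spaces and their gradings. In Section \ref{sec:tangency} we count discs with prescribed tangency and lift them to $\C^n$. Theorem \ref{thm:general} is proved in Section \ref{sec:mirror}. Theorems \ref{thm:main} and \ref{thm:seidel} are proved in Section \ref{sec:orbit}.

\section{Milnor fibers and the pair of pants}\label{sec:cover}

Write $M=M_W$, $G=G_W$ and $I=\{0,\dots,n\}$. For $K\subset I$ let $\chi_K\in\Z^I$ be the indicator vector, and put $\chi_i=\chi_{\{i\}}$. The sum of the entries of a vector $v$ is $|v|$, and $\se_1,\dots,\se_n$ is the standard basis of $\Z^n$. We regard $\alpha_j=(0,a_{1j},\dots,a_{nj})$ as an element of $\Z^I$ and put $\alpha(r)=\sum r_j\alpha_j$. The vectors $\chi_I,\alpha_1,\dots,\alpha_n$ are linearly independent.

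\subsection{The covering}
Let $q=A^{-1}(1,\dots,1)^t$ be the vector of weights, and put $R_\tau(z)=(e^{2\pi\ii q_j\tau}z_j)_j$. Then $W\circ R_\tau=e^{2\pi\ii\tau}W$, and $\sj=R_1$ lies in $G$. By Euler's identity, $1$ is a regular value of the restriction of $W$ to each coordinate subspace. Hence $M$ and the divisors $E_j=M\cap\{z_j=0\}$ are smooth, and $E_j$ is nonempty exactly when $o_j=0$.

Put
\[
\PP=\{u_0+\dots+u_n=0\}\subset\C\PP^n,\qquad D_i=\{u_i=0\},\qquad D=\bigcup D_i,\qquad P=\PP\setminus D.
\]
The pair of pants $P$ carries the Fubini--Study form $\omega$. We have $H_1(P)=\Z^I/\Z\chi_I$, where $\chi_i$ is the meridian of $D_i$. Let $u_1(z),\dots,u_n(z)$ be the monomials of $W$, let $u_0(z)=-W(z)$, and define
\[\pi(z)=[u_0(z):\dots:u_n(z)].\]
Then $\pi:M\setminus\bigcup E_j\to P$ is the $G$-cover associated with the subgroup $\alpha(\Z^n)\subset H_1(P)$.

In the chart $u_0=-1$, consider the volume form
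\[\Omega=\operatorname{Res}\frac{d\log u_1\wedge\dots\wedge d\log u_n}{u_1+\dots+u_n-1}.\]
It has simple poles along $D_1,\dots,D_n$, and neither a zero nor a pole along $D_0$. On the fiber $W^{-1}(t)$, with residue form $\Omega_t=\operatorname{Res}\,(dz_1\wedge\dots\wedge dz_n/(W-t))$, the chain rule gives
\begin{equation}\label{eq:volume}
\pi^*\Omega=\frac{t\det A}{z_1\cdots z_n}\,\Omega_t .
\end{equation}

\subsection{A K\"ahler form}
The map $\pi$ may contract the divisors $E_j$, so $\pi^*\omega$ has to be corrected. For a compact set $N\subset P$, let
\[\widehat N=\{z: \tfrac12\leq|W(z)|\leq1,\ \pi(z)\in N\},\]
a compact subset of $(\C^*)^n$. Our convention is $d^cf=-df\circ\ii$.

\begin{lemma}\label{lem:kahler}
There is an exhausting strictly plurisubharmonic function $\Phi$ on $\C^n$, invariant under $G$ and all $R_\tau$, such that $dd^c\Phi=\pi^*\omega+dd^c|W|^2$ near $\widehat N$.
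\end{lemma}

\begin{proof}
Normalize $\omega=dd^c\log\sum|u_i|^2$. Let $\kappa$ be a smooth convex nondecreasing function that is constant near $-\infty$ and is the identity on $[-\log16,\infty)$. Then $\Phi_0=\kappa(\log\sum_{i\in I}|u_i|^2)+|W|^2$ is smooth, plurisubharmonic and bounded below. It is strictly plurisubharmonic on $U=(\C^*)^n\cap\{|W|>\frac14\}$, because $(W,\pi)$ is a local biholomorphism there. Choose an invariant cutoff function $\psi_0$ with compact support in $U$ and equal to $1$ near $\widehat N$. For small $\epsilon>0$, the function $\Phi=\Phi_0+\epsilon(1-\psi_0)\|z\|^2$ has the required properties.
\end{proof}

We give $M$ the form $dd^c\Phi$. It is a Stein form for the usual complex structure, and it agrees with $\pi^*\omega$ over $N$.

\section{Floer theory for Milnor fiber quotients}\label{sec:floer}

\subsection{Sheridan's Lagrangian $\bL$}
Let $\bL:S^{n-1}\to P$ be the Lagrangian immersion of \cite{Sh11}. It has $2^n-1$ transverse double points. Since $n\geq3$, it is exact and has a unique spin structure. Fix a compact neighborhood $N\subset P$ of its image.

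We use Floer data and consistent perturbation data as in \cite[\S\S8--9]{Se08}, with integer coefficients and one restriction: \emph{outside $N$, the Hamiltonian term vanishes and the almost complex structure is standard}. The Floer Hamiltonian is a small function that pulls back to a Morse function on $S^{n-1}$ with two critical points. To obtain one, move the preimages of the double points onto the equator by a diffeomorphism, and extend the height function to $P$. The Floer complex then has rank $2^{n+1}$. We write $\bar m_k$ for its operations in $P$.

For a Hochschild cochain $\phi$ and $\bb=\sum x_iX_i$, put
\[
\phi(e^\bb)=\sum_k\phi_k(\bb,\dots,\bb),\qquad \phi_1^\bb(y)=\sum\phi(\bb,\dots,\bb,y,\bb,\dots,\bb),
\]
and define $\phi_2^\bb$ in the same way.

\begin{thm}[Sheridan]\label{thm:sheridan}
The generators of the Floer complex of $\bL$ in $P$ can be labelled $X_K$, for $K\subset I$, with $X_\emptyset=\one$ and $X_{\{i\}}=X_i$, so that the following hold.
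\begin{enumerate}
\item The generator $X_K$ has class $\chi_K$ in $H_1(P)$. Its degree with respect to $\Omega$ is $|K|-2|K\cap\{0\}|$.
\item We have $\bar m_1=0$, and $\bar m_2$ defines the exterior algebra on $X_0,\dots,X_n$, with $X_K=\pm\prod_{i\in K}X_i$. Moreover $\bar m(e^\bb)=\pm x_0\cdots x_n\cdot\one$.
\item The first-order deformation class of $D_i$ sends $X_i$ to $\pm\one$. This class counts polygons in $\PP$ whose only intersection with $D$ is a transverse point of $D_i$, located at an interior marked point.
\end{enumerate}
\end{thm}

Parts (1) and (2) are proved in \cite[\S\S3, 5]{Sh11}. Part (3) is the first-order computation for the pair $(\PP,D)$ in \cite{Sh15}. See also Remark \ref{rem:models}.

The preimage of $\bL$ in $M$ consists of spheres $L_\gamma$, for $\gamma\in G$, which $G$ permutes freely. Let $\tA$ be the Floer complex of their union in $M$. It has a basis $X_{K,\gamma}$, where $X_{K,\gamma}$ is the lift of $X_K$ that starts on $L_\gamma$. We write $1_\gamma=X_{\emptyset,\gamma}$. The Floer complex of $\bL$ in $[M/G]$ is $\cA=\tA^G$, with basis $X_K=\sum_\gamma X_{K,\gamma}$.

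\subsection{Three kinds of curves}
A disc with one interior marked point is identified with the unit disc $\D$, with coordinate $t$, the marked point at $0$ and the output at $1$. On such discs we take the perturbation data to be trivial for $|t|\leq\frac12$. To each curve below we attach vectors $r\in\Z^n$ and $v\in\Z^I$.

\begin{itemize}
\item[(P)] Polygons $\varphi$ in $\PP$ for which each $\varphi^*D_i$ is a prescribed divisor supported at interior marked points, at least one of these divisors being zero. Put $v_i=\deg\varphi^*D_i$ and $r=0$.
\item[(M)] Polygons in $M$, possibly with an interior marked point, for the data pulled back by $\pi$. Let $r_j$ be the intersection number with $E_j$, and put $v=\alpha(r)$.
\item[(S)] Maps $z:\D\to\C^n$ with $W(z(t))=t$, and with $\pi(z(t))\in\bL$ for $|t|=1$ away from the boundary punctures. They are holomorphic outside $\widehat N$, and inside $\widehat N$ the map $\pi\circ z$ solves the perturbed equation. Let $r_j$ be the number of zeros of $z_j$, and put $v=\chi_0+\alpha(r)$.
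\end{itemize}
All entries of $r$ and $v$ are nonnegative, because the curves are holomorphic near the divisors.

\begin{lemma}\label{lem:index}
For a curve of any of these types, with inputs $X_{K_1},\dots,X_{K_k}$ and output $X_K$, there is an integer $s$ such that
\begin{equation}\label{eq:top}
\textstyle\sum_l\chi_{K_l}=v+\chi_K+s\chi_I.
\end{equation}
On a fixed domain, its Fredholm index is $|K|+2s+2|r|-\sum_l|K_l|$.
\end{lemma}

\begin{proof}
The boundary of the curve projects to a loop in $P$ of class $\sum\chi_{K_l}-\chi_K$. The coordinate $u_i$ has $v_i$ zeros on the domain, so this class is also $v$. This gives \eqref{eq:top}.

The linearized operator acts on $\varphi^*T\PP(-\log D)$, on $z^*TM$, or on the vertical tangent bundle of $W$, according to the type. Its index is $\deg X_K-\sum\deg X_{K_l}$ plus a correction, which is twice the number of poles minus twice the number of zeros of $\Omega$ as a volume form on this bundle. As a logarithmic form, $\Omega$ has only a simple zero along $D_0$. Together with \eqref{eq:volume}, this shows that the correction is $2|r|-2v_0$ in all three cases. Finally, Theorem \ref{thm:sheridan}(1) and the zeroth entry of \eqref{eq:top} give
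\[\textstyle\deg X_K-\sum\deg X_{K_l}=|K|-\sum|K_l|+2(v_0+s).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:compact}
For generic data these moduli spaces are regular. They are compact up to strip breaking and degeneration of the domain.
\end{lemma}

\begin{proof}
Near a boundary arc, every curve projects to the interior of $N$, where the data can be varied freely. A cokernel element that vanishes on an open set is zero, so the universal moduli spaces are regular. For strips, one varies the almost complex structure at regular points of the projected strip near its ends. Near $D$ the equation is the ordinary Cauchy--Riemann equation. Prescribing $\varphi^*D_i$ therefore amounts to the vanishing of finitely many holomorphic jets, and the constrained linearization is a Cauchy--Riemann operator on $\varphi^*T\PP(-\log D)$. The same argument applies to it (compare \cite[\S6]{CM}), and to constraints at a marked point in $M$. Jet constraints are complex, so orientations are defined as in \cite{Se08}.

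Each curve lies in an exact manifold, namely some $\PP\setminus D_i$, or $M$, or $\C^n$. Its boundary lies on $S^{n-1}$, or runs once around $S^{n-1}\times S^1$. So the asymptotics bound the energy. Curves of types (M) and (S) stay in a compact set by the maximum principle. Gromov compactness for immersed boundary conditions \cite{IS} applies, and it remains to exclude bubbles.

There are no spheres in $M$ or $\C^n$. In type (P), a sphere has positive intersection with the divisor $D_i$ that the curves miss. This is impossible, since no component meets $D_i$ negatively.

A tree of disc bubbles contains a nonconstant disc with at most one corner. Without a corner, this disc has zero area. With a corner, its vector $v$ is congruent modulo $\chi_I$ to $\chi_K$ for a proper nonempty $K$. In type (P) the curves miss $D$ near the bubbling point, so $v=0$, a contradiction. In types (M) and (S) the bubble lies in a fiber isomorphic to $M$, so $v=\alpha(r)$ with $r\geq0$. As $v_0=0$, the vector $v$ is nonzero with all entries in $\{0,1\}$. This contradicts \eqref{H}.
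\end{proof}

Curves of type (M) without marked point define the operations $m_k$ on $\tA$ and $\cA$. The $A_\infty$-relations split according to the total value of $r$, and the part with $r=0$ is $\bar m$. Curves of type (S) define the monodromy cocycle $\fs$. It is a Hochschild cocycle of $\tA$ with coefficients twisted by $\sj$, because transport around the unit circle by $R_\tau$ has holonomy $\sj$. It is $G$-invariant, so it induces a cocycle of $\cA$.

\subsection{Grading constraints}
Suppose that a cochain $\phi$ counts rigid curves with $k$ inputs over a family of domains of dimension $k+\nu$. Constraints at a marked point in $M$ are subtracted from $\nu$. Thus $\nu=-2$ for $m$ and $\nu=0$ for $\fs$. By Lemma \ref{lem:index}, a term $x^cX_K$ occurs in $\phi(e^\bb)$ only if
\begin{equation}\label{eq:rule}
c=v+\chi_K+s\chi_I,\qquad d+2|r|=-\nu,\qquad\text{where } d:=|K|+2s .
\end{equation}
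An additional input $\one$ has the effect of raising $\nu$ by one.

\begin{lemma}\label{lem:rule}
Let $c=v+\chi_K+s\chi_I$ have nonnegative entries, and let $Z=\{i:v_i=0\}$.
\begin{enumerate}
\item If $Z\neq\emptyset$, then $d\geq-1$. If $|Z|\geq2$, then $d\geq0$. In the latter case, $d=0$ only for the term $x^v\one$ and, when $|Z|=2$, the term $x^{v+\chi_Z-\chi_I}X_Z$.
\item For curves of type \textup{(M)}, the possible terms with $d+2|r|\leq2$ are the following.
\[
\begin{array}{c|c|l}
d+2|r| & r & \text{terms}\\ \hline
0&0&\one\\
1&0&x_iX_i\\
2&0&x^{\chi_I}\one,\quad x_ix_{i'}X_{\{i,i'\}},\quad X_I\ \text{ if } n=3\\
2&\se_j,\ o_j=0&\text{the terms in \textup{(1)} with } v=\alpha_j
\end{array}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z\neq\emptyset$, then either $s\geq0$, or $s=-1$ and $K\supset Z$. This gives (1). In type (M) we have $0\in Z$, so $d\geq-1$ and $|r|\leq1$. If $r=\se_j$, then $E_j\neq\emptyset$, so $|Z|\geq2$ and $d\geq0$. If $r=0$, then $Z=I$, and $s=-1$ forces $K=I$ and $d=n-1$. The cases with $s\geq0$ are immediate.
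\end{proof}

By the table, $m_1^\bb(\one)$ has only the terms $x_i\big(\bar m_2(X_i,\one)+\bar m_2(\one,X_i)\big)$, which vanish. Likewise $m_2^\bb(\one,\one)=\bar m_2(\one,\one)$. So
\begin{equation}\label{eq:unit}
m_1^\bb(\one)=0,\qquad m_2^\bb(\one,\one)=\one,
\end{equation}
and the same holds for $\bar m$. The Hochschild differential $\delta$ satisfies
\begin{equation}\label{eq:delta}
(\delta\phi)(e^\bb)=\pm m_1^\bb\big(\phi(e^\bb)\big)\pm\phi_1^\bb\big(m(e^\bb)\big).
\end{equation}

\begin{remark}\label{rem:models}
Sheridan computes in a Morse--Bott model, but Theorem \ref{thm:sheridan} does not depend on the model. A comparison isomorphism $\Psi$ is given by signed counts and obeys \eqref{eq:rule} with $v=0$ and $\nu=-1$. Its linear term sends $X_K$ to $\pm X_K$. The table gives $\Psi(e^\bb)=\sum\pm x_iX_i$ and $\Psi_1^\bb(\one)=\one$, so (2) carries over. The coefficient in (3) is unchanged by a coboundary, since graded commutators vanish in an exterior algebra.
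\end{remark}

\section{Discs with tangency conditions}\label{sec:tangency}

\subsection{The cocycles $\vartheta_v$}
Let $v\in\Z_{\geq0}^I$ be nonzero with at least two zero entries. Define $\vartheta_v$ by counting polygons of type (P) with one interior marked point and $\varphi^*D_i=v_i[0]$ for all $i$. By Lemma \ref{lem:compact}, it is a Hochschild cocycle for $\bar m$.

\begin{prop}\label{prop:tangency}
We have $\vartheta_v(e^\bb)=\pm x^v\cdot\one$.
\end{prop}

\begin{proof}
We use induction on $|v|$. The vector $\chi_i$ has $n\geq3$ zero entries. By Lemma \ref{lem:rule}(1), $\vartheta_{\chi_i}(e^\bb)$ is a multiple of $x_i\one$, and the coefficient is $\pm1$ by Theorem \ref{thm:sheridan}(3).

Now let $v,w$ be nonzero, and suppose that $v+w$ has at least two zero entries. Consider discs with output at $1$ and interior marked points $p_\pm=\pm a\ii$, where $0\leq a<1$. Impose the conditions
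\[\varphi^*D_i=v_i[p_+]+w_i[p_-].\]
We let the two points coincide at $a=0$, and use there the data that define $\vartheta_{v+w}$. Near a solution with $a=0$, all curves are holomorphic on a fixed disc about the origin. The condition says that the pullback of a local equation of $D_i$ has zero remainder on division by $(t-p_+)^{v_i}(t-p_-)^{w_i}$. This remainder depends smoothly on the curve and on $a$. At $a=0$ it is the jet that defines $\vartheta_{v+w}$. So the moduli space is a manifold with boundary there, and its boundary is counted by $\vartheta_{v+w}$.

As $a\to1$, the domain splits into two discs with one marked point each, attached to a disc that carries the output. This end contributes the Yoneda product $\vartheta_v\cup\vartheta_w$, as in the proof that the closed-open map is multiplicative \cite[\S2]{Sh16}. Lemma \ref{lem:compact} applies to the whole family. If $h$ counts its rigid curves, we obtain
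\[\vartheta_{v+w}\pm\vartheta_v\cup\vartheta_w=\pm\delta h .\]
The cochain $h$ has $\nu=1$. Hence $h(e^\bb)$ and $h_1^\bb(\one)$ vanish by Lemma \ref{lem:rule}(1), and $(\delta h)(e^\bb)=0$ by \eqref{eq:delta}. Using \eqref{eq:unit}, we conclude that
\[\vartheta_{v+w}(e^\bb)=\pm\bar m_2^\bb\big(\vartheta_v(e^\bb),\vartheta_w(e^\bb)\big)=\pm x^{v+w}\cdot\one.\qedhere\]
\end{proof}

\subsection{Lifting to $\C^n$}
When $o_j=1$, put $\beta_j=\alpha_j+\chi_0-\chi_I$, so that $x^{\beta_j}=x^{\alpha_j}/(x_1\cdots x_n)$. This vector is nonnegative, has at least two zero entries, and is nonzero by \eqref{H}.

\begin{prop}\label{prop:lift}
Composition with $\pi$ identifies the $G$-orbits of the following curves with the polygons counted by $\vartheta_w$, preserving regularity and signs.
\begin{enumerate}
\item Curves of type \textup{(M)} with $r=\se_j$ that meet $E_j$ at the marked point. Here $o_j=0$ and $w=\alpha_j$.
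\item Curves of type \textup{(S)} with $r=0$. Here $w=\chi_0$.
\item Curves of type \textup{(S)} with $r=\se_j$, where $o_j=1$. Here $w=\beta_j$.
\end{enumerate}
If $o_j\geq2$, then every curve of type \textup{(S)} has $r_j=0$.
\end{prop}

\begin{proof}
If $z_j$ divides $W$, the equation $W(z(t))=t$ allows $z_j$ to vanish only at $t=0$, and only when $o_j=1$. So in cases (1) and (3), $u_i(z(t))$ vanishes only at $0$, to order $a_{ij}$, for $i\geq1$. In case (2) it has no zero. Also $u_0=-1$ in case (1), and $u_0=-t$ in the other cases. After cancelling the common factor $t$ in case (3), the map $\pi\circ z$ has the stated tangency.

Conversely, take a polygon counted by $\vartheta_w$, and normalize its homogeneous coordinates by the same value of $u_0$. For $i\geq1$ we get $u_i=t^{a_{ij}}f_i$ in cases (1) and (3), and $u_i=f_i$ in case (2), where $f_i$ has no zero. The monomials of $W$ define a $G$-cover $(\C^*)^n\to(\C^*)^n$. The map $(f_1,\dots,f_n)$ lifts through this cover, uniquely up to $G$. In cases (1) and (3), multiply the $j$th coordinate of the lift by $t$. This is the inverse construction.

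In each case, an allowed variation $\dot z$ is a vector field tangent to the fibers of $W$ for which all $\dot z_l/z_l$ are regular. The differential of $\pi$ carries such fields to sections of $T\PP(-\log D)$. By \eqref{eq:volume}, the determinant of this bundle map has no zero. It is therefore a complex isomorphism that identifies the two linearized problems, and so their regularity and orientations.
\end{proof}

\section{The transpose from two disc counts}\label{sec:mirror}

\subsection{The disc potential}

\begin{prop}\label{prop:potential}
We have $m(e^\bb)=W_\bL\cdot\one$, where $W_\bL=\pm x^{\chi_I}+\sum_{o_j=0}\pm x^{\alpha_j}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rule}(2) and Theorem \ref{thm:sheridan}(2), there are integers $c_j,c_j'$ with
\[
m(e^\bb)=\Big(\pm x^{\chi_I}+\sum_{o_j=0}c_jx^{\alpha_j}\Big)\one+\sum_j c_j'\,x^{\alpha_j+\chi_{Z_j}-\chi_I}X_{Z_j}.
\]
The last sum is over those $j$ for which the zero set $Z_j$ of $\alpha_j$ has exactly two elements.

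\emph{Step 1: $c_j'=0$.} The $A_\infty$-relations give $m_1^\bb(m(e^\bb))=0$. By \eqref{eq:unit}, the part of this equation with $r=\se_j$ gives $c_j'\,\bar m_1^\bb(X_{Z_j})=0$. It suffices to show that $\bar m_1^\bb(X_{Z_j})\neq0$.

Write $Z_j=\{i,i'\}$. By the third row of the table, $\bar m_2^\bb(X_i,X_{i'})$ is $\pm X_{Z_j}$ plus a multiple of $\one$. Differentiating the formula for $\bar m(e^\bb)$ gives $\bar m_1^\bb(X_l)=\pm x^{\chi_I-\chi_l}\one$. Now set $x_i=0$. Then $\bar m(e^\bb)$ and $\bar m_1^\bb(X_{i'})$ vanish, and the Leibniz rule gives
\[\bar m_1^\bb(X_{Z_j})=\pm x^{\chi_I-\chi_i}\,\bar m_2^\bb(\one,X_{i'}).\]
This is nonzero, since $\bar m_2^\bb(\one,X_{i'})$ has constant term $\pm X_{i'}$.

\emph{Step 2: $E_j$ is a boundary.} The operations $m_k$ use data that do not depend on a marked point, so we cannot compare $c_j$ with $\vartheta_{\alpha_j}$ directly. Choose a ray from the origin in $\C$ that misses the critical values of $z_j:M\to\C$. Its preimage $B_j\subset M$ is a properly embedded cooriented hypersurface with boundary $E_j$.

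Count curves of type (M) whose marked point maps to $B_j$, respectively to $E_j$. This gives integral Hochschild cochains $\eta$ and $\theta$ of $\tA$, with $\nu=-1$ and $\nu=-2$. The boundaries of the one-dimensional moduli spaces give $\delta\eta=\pm\theta$. By the table, only curves with $r=\se_j$ contribute to $\theta(e^\bb)$. So Propositions \ref{prop:lift}(1) and \ref{prop:tangency} give $\theta(e^\bb)=\pm x^{\alpha_j}\one$. The table also gives
\[\eta(e^\bb)=\sum_{i,\gamma}\lambda_{i,\gamma}\,x_iX_{i,\gamma},\qquad\lambda_{i,\gamma}\in\Z,\]
and shows that $\eta_1^\bb(\one)$ comes from curves with $r=0$ and no input $\bb$. In the part with $r=0$ we have $\theta=0$, $\eta_0=0$ and $\bar m_1=0$. There $\eta_1$ is a derivation of $\bar m_2$, so it kills the unit. Hence $\eta_1^\bb(\one)=0$. By Step 1 and \eqref{eq:delta},
\begin{equation}\label{eq:euler}
m_1^\bb\Big(\sum\lambda_{i,\gamma}\,x_iX_{i,\gamma}\Big)=\pm x^{\alpha_j}\one .
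\end{equation}

\emph{Step 3: $c_j=\pm1$.} Given $\gamma\in G$ and a word $i_1\dots i_k$ in $I$, there is a unique composable sequence of lifts of $X_{i_1},\dots,X_{i_k}$ starting on $L_\gamma$. Let $\ell(\gamma;i_1\dots i_k)$ be the sum of the coefficients $\lambda$ of these lifts. The left side of \eqref{eq:euler} is obtained from $m(e^\bb)$ by weighting the contribution of each such sequence with $\ell$.

Compare the coefficients of $x_ix_{i'}X_{\{i,i'\},\gamma}$ in \eqref{eq:euler}. As $X_i$ and $X_{i'}$ anticommute for $\bar m_2$, we get $\ell(\gamma;ii')=\ell(\gamma;i'i)$. Since $G$ is abelian, $\ell(\gamma;\cdot)$ is therefore invariant under all permutations of the word. The coefficient of $x^{\alpha_j}1_\gamma$ in \eqref{eq:euler} now reads $\ell\cdot c_j=\pm1$ for an integer $\ell$. Hence $c_j=\pm1$.
\end{proof}

\subsection{The monodromy cocycle and the polynomial $g$}

\begin{prop}\label{prop:g}
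We have $\fs(e^\bb)=\big(\pm x_0+\sum_{o_j=1}\pm x^{\beta_j}\big)\cdot\one$.
\end{prop}

\begin{proof}
For a contributing curve, \eqref{eq:rule} gives $d=-2|r|$. As $v_0=1$, either $s\geq-1$, or $s=-2$ and $0\in K$. Thus $d\geq-3$, and so $|r|\leq1$. If $r=\se_j$, then $d=-2$. By Lemma \ref{lem:rule}(1), the vector $v=\chi_0+\alpha_j$ then has no zero entry, which means $o_j\geq1$. Proposition \ref{prop:lift} now gives
\[\fs(e^\bb)=\vartheta_{\chi_0}(e^\bb)+\sum_{o_j=1}\vartheta_{\beta_j}(e^\bb),\]
and Proposition \ref{prop:tangency} evaluates each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The vectors $\chi_I,\alpha_1,\dots,\alpha_n$ are linearly independent. Rescaling the variables by roots of unity, we can therefore multiply the corresponding monomials by arbitrary signs. Use $x^{\chi_I}$ and the $x^{\alpha_j}$ with $o_j=0$ to make all signs in Proposition \ref{prop:potential} positive. Since $x^{\beta_j}/x_0=x^{\alpha_j}/x^{\chi_I}$, the $x^{\alpha_j}$ with $o_j=1$ can be used to fix the relative signs in Proposition \ref{prop:g}. This proves (1) and (2).

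Substituting $x_0=\sum_{o_j=1}x^{\beta_j}$ in $W_\bL$ gives $\sum_{o_j\leq1}x^{\alpha_j}$. The zero scheme of $W$ in $(\C^*)^n$ is the preimage of a hyperplane under a covering map, so it is reduced. Hence $W$ is reduced exactly when all $o_j\leq1$. This proves (3).
\end{proof}

\section{The monodromy orbit and the Kodaira--Spencer map}\label{sec:orbit}

From now on $W$ is an invertible singularity. Thus $u_i=z_i^{a_i}$ or $u_i=z_i^{a_i}z_{i^+}$, where $a_i\geq2$ and $i\mapsto i^+$ is injective where defined. The weights satisfy $0<q_j\leq\frac12$. Each column of $A$ has at most two nonzero entries, so $o_j=0$ for all $j$. In particular $\fs(e^\bb)=\pm x_0\one$ before rescaling.

\begin{lemma}\label{lem:lattice}
Let $r\in\Z^n$.
\begin{enumerate}
\item If all entries of $Ar$ lie in $\{0,1\}$, then $r=0$.
\item If all entries of $Ar$ are positive, then $\sum r_j\geq2$.
\end{enumerate}
\end{lemma}

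\begin{proof}
(1) Suppose that the largest absolute value $\mu$ of an entry of $r$ is positive. If $r_i=-\mu$, then $(Ar)_i\leq-2\mu+\mu<0$. So no entry equals $-\mu$, and some $r_i$ equals $\mu$. Then $(Ar)_i\geq2\mu-(\mu-1)\geq2$, a contradiction.

(2) If $r_i\leq0$, then $i^+$ is defined, and $r_i+r_{i^+}\geq(Ar)_i\geq1$. In particular $r_{i^+}>0$, so these pairs $\{i,i^+\}$ are disjoint. All remaining entries are positive. Hence $\sum r_j\geq n/2>1$.
\end{proof}

A double point of a single sphere $L_\gamma$ would give $\chi_K\in\alpha(\Z^n)$ for a nonempty $K$ not containing $0$. By (1), the $L_\gamma$ are therefore embedded exact Lagrangian spheres, and ordinary exact Floer theory applies to them.

\subsection{The monodromy orbit $\Gamma_W$}
We use the model of the Milnor fiber from \cite{Se00}. Define $\rho:\C^n\to[0,\infty)$ by two conditions. First, $\rho\big((e^{2\pi q_j\xi}z_j)_j\big)=e^\xi\rho(z)$ for $\xi\in\R$. Second, $\{\rho=1\}$ is the image of the unit sphere under this weighted dilation for a large value $\xi=\xi_0$. Away from the origin, $d^c\rho$ is $\rho$ times a contact form on this strictly pseudoconvex hypersurface. Its Reeb field is the generator $\mathcal R$ of $R_\tau$. So $\rho$ is strictly plurisubharmonic, and $C=W^{-1}(0)\setminus\{0\}$ is the symplectization of the link.

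For large $\xi_0$ we have $\widehat N\subset\{\rho<\frac12\}$. On $\{\rho\leq1\}$, let $\Phi'$ be a regularized maximum of $\frac34+\epsilon\Phi$ and $\rho$, with $\epsilon$ small, and extend it by $\rho$. Near $\widehat N$, replacing $\Phi$ by $\Phi'$ only rescales the symplectic form, so it changes none of our moduli spaces. Choose a cutoff function $\psi$ with $\psi=1$ on $[0,2]$ and $\psi=0$ on $[3,\infty)$. Put
\[
\cE=\{(z,t)\in\C^n\times\D: W(z)=t\,\psi(\rho(z)),\ \rho(z)\leq5\},\qquad\Theta=d^c\Phi'|_\cE .
\]
Where $\rho\leq2$, the space $\cE$ is a subset of $\C^n$ with projection $W$. Where $\rho\geq3$, it is a subset of $C\times\D$. As $\xi_0\to\infty$, the part with $\rho\geq\frac12$ converges smoothly, after scaling back, to the corresponding part of $C\times\D$. So for large $\xi_0$, the map $\cE\to\D$ is an exact symplectic fibration whose only critical point is the origin. Its fiber $\overline M$ over $1$ is the Milnor fiber as a Liouville domain, with Reeb flow $R_\tau$.

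Let $H=h(\rho)$, where $h=0$ for $\rho\leq3$, and $h'$ increases to the constant value $1+\varepsilon<2$ near $\rho=5$. We require $h'=1$ only at $\rho=4$, with $h''(4)$ small and positive. Consider orbits of $X_H=h'(\rho)\mathcal R$ with $y(\tau+1)=\sj\,y(\tau)$. Such an orbit has $q_j(h'-1)\in\Z$ for some $j$, which forces $h'=1$. So these orbits form a single Morse--Bott family, parametrized by the link $Y=C\cap\{\rho=4\}$. The link is connected because $n\geq3$ \cite{Mi}.

In the rotating coordinate $z=R_{-\tau}y$, the Hamiltonian is $h(\rho)-\rho$, which has a Morse--Bott minimum along $Y$. Perturb it by a small Morse function $f$ on $Y$ with one local minimum. The generators of the twisted Floer complex $CF^\bullet(\sj,H)$ are then the critical points of $f$.

\begin{defn}
The \emph{monodromy orbit} $\Gamma_W\in CF^\bullet(\sj,H)$ is the generator at the minimum of $f$.
\end{defn}

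It represents the fundamental class of the family $Y$, as in \cite{CCJ20} and \cite[\S5.1]{CCJ24}. Those papers use a quadratic Hamiltonian. Their class is the image of this one under the continuation map, which commutes with the closed-open map.

\subsection{$\Gamma_W$ and the count of sections}
The map $(\tau,y)\mapsto(R_{-\tau}y,e^{-2\pi\ii\tau})$ identifies the mapping torus $T$ of $\sj$ with $\cE|_{|t|=1}$. Floer cylinders are sections of $\R\times T$ over the cylinder $t=e^{-2\pi(\xi+\ii\tau)}$, with output at $\xi=-\infty$. We use two fibrations.
\begin{itemize}
\item Attach $(-\infty,0]\times T$ to $\cE$. Counting rigid sections over the resulting plane gives Seidel's \emph{section class} $\sigma\in CF^\bullet(\sj,H)$.
\item Take $[0,\infty)\times T$ over the punctured disc, with boundary on $\pi^{-1}(\bL)$ and boundary punctures as in type (S). Counting rigid sections gives the closed-open map $\CO$, from $CF^\bullet(\sj,H)$ to twisted Hochschild cochains of $\tA$.
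\end{itemize}

The almost complex structures make the projection holomorphic, are tamed by $d\Theta$ along the fibers, and are standard near the critical point. Near $\rho=5$ we require the equation for sections to be
\[(dz-\mathcal R\otimes\beta)^{0,1}=0,\qquad d\beta\leq0,\]
for a one-form $\beta$ on the base. Floer's equation has this form with $\beta=\varepsilon\,d\tau$. On the plane we take $\beta=a(\xi)d\tau$, where $a$ decreases from $\varepsilon$ to $0$. The space of these choices is contractible. The maximum principle keeps sections away from $\rho=5$. Over a compact part of the base, $d\Theta$ plus a large area form is taming, so the energy is bounded. Sections avoid the critical point, and bubbles are excluded by exactness. Thus the gluing and invariance properties of relative invariants \cite[\S2]{Se03}, \cite[\S17]{Se08} hold. In particular $\sigma$ is a cocycle and $\CO$ is a chain map.

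\begin{lemma}\label{lem:glue}
The cocycles $\fs$ and $\CO(\sigma)$ are cohomologous over $\Z$.
\end{lemma}

\begin{proof}
Glue the two fibrations and shrink the neck to length zero. This shows that $\CO(\sigma)$ is cohomologous to the count of sections of $\cE\to\D$ with boundary on $\pi^{-1}(\bL)$, for any almost complex structure as above. We choose one with $\beta=0$.

Use the metric of $dd^c(\rho+|t|^2)$ to split $T\cE$ into the vertical space and its orthogonal complement. On the vertical space, let $J_0$ be the orthogonal factor in the polar decomposition of the projection of $\ii$. On the complement, lift the complex structure of $\D$. Where $\rho\leq2$ or $\rho\geq3$, this is the standard structure, and we extend it as such over the origin. As $\xi_0\to\infty$, it converges to the product structure on $\{\rho\geq\frac12\}$. So for large $\xi_0$ it is tamed along the fibers, and $\rho+|t|^2$ is strictly $J_0$-plurisubharmonic on $\{\rho\geq\frac12\}$.

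Perturb $J_0$ in $\widehat N$ as in the definition of type (S). By the maximum principle, every section satisfies $\rho\leq\frac32$. The same argument in $\C^n$ gives this bound for curves of type (S). In this region $\cE$ coincides with $W$, so the two moduli spaces are equal. Similarly, polygons in $\overline M$ and in $M$ lie in $\{\rho\leq\frac12\}$ and coincide.
\end{proof}

\begin{lemma}\label{lem:multiple}
We have $\sigma=k\,\Gamma_W$ for some integer $k$.
\end{lemma}

\begin{proof}
The defining equation trivializes the normal bundle of $\cE$ in $\C^n\times\D$. Hence the vertical tangent bundle has trivial determinant away from the critical point, and the index of a section over the plane depends only on its asymptotic orbit. For a critical point $p$ of $f$, compute this index on the constant section $z=p$ in the product region. The operator is that of a constant plane at a critical point of the function $h(\rho)-\rho+f$, whose Hessian there is small. Its index is the Morse index of this function, as in the usual construction of the unit. This equals the Morse index of $f$ at $p$. So rigid sections end only at the minimum.
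\end{proof}

\subsection{The Kodaira--Spencer image of $\Gamma_W$}
Let $\fJ\subset\C[[x_0,\dots,x_n]]$ be the ideal generated by the partial derivatives of $W_\bL$. For a cocycle $\Gamma\in CF^\bullet(\sj,H)$, define
\[
\KS(\Gamma)=\frac1{|G|}\sum_{\gamma\in G}\gamma\cdot\CO(\Gamma)(e^\bb)\ \in\ \cA\otimes\C[[x_0,\dots,x_n]] .
\]
Part (1) of the next lemma shows that, modulo $\fJ$, this depends only on the Hochschild cohomology class of $\CO(\Gamma)$. Formula \eqref{eq:delta} applies to twisted cochains, because $\bb$ is $G$-invariant.

\begin{lemma}\label{lem:ks}
Let $\phi$ be a twisted Hochschild cochain of $\tA$.
\begin{enumerate}
\item The $G$-average of $(\delta\phi)(e^\bb)$ vanishes modulo $\fJ$.
\item The coefficient of $x_01_\gamma$ in $(\delta\phi)(e^\bb)$ is zero for every $\gamma\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The exponents of $W_\bL$ are linearly independent, so $W_\bL\in\fJ$. By \eqref{eq:delta}, it suffices to show that $m_1^\bb$ vanishes on $\cA$ modulo $\fJ$. We have $m_1^\bb(X_i)=\partial_iW_\bL\cdot\one$ and $m_1^\bb(\one)=0$, and the Leibniz rule for $m_2^\bb$ holds modulo $W_\bL$. By Nakayama's lemma, it remains to check that $\one$ and the iterated $m_2$-products of the $X_i$ span $\cA$.

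Consider such a product over a subset $K$. Its part with $r=0$ is $\pm X_K$. A term $X_{K'}$ with $r\neq0$ satisfies $\chi_K=\alpha(r)+\chi_{K'}+s\chi_I$. By \eqref{H} we have $s<0$, so $0\in K'$ and $0\notin K$. The products are therefore related to the basis $X_K$ by an invertible triangular matrix.

(2) The potential has no terms of degree less than two. So it suffices to show that $m_1^\bb(X_{K,\gamma'})$ has no term $x^c1_\gamma$ with $c=0$ or $c=\chi_0$. By Lemma \ref{lem:index}, such a term requires
\[\chi_K+c=\alpha(r)+s\chi_I,\qquad 2s+2|r|=|K|+1.\]
The zeroth entry gives $s\geq0$, and then \eqref{H} gives $r=0$. So either $s=0$ and $K=\emptyset$, or $s=1$ and $|K|\geq n$. Both contradict the second equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seidel}]
By Lemmas \ref{lem:glue} and \ref{lem:multiple}, we have $\fs=k\,\CO(\Gamma_W)+\delta\phi$ over $\Z$. Evaluate on $e^\bb$ and take the coefficient of $x_01_\gamma$. By Proposition \ref{prop:g} and Lemma \ref{lem:ks}(2), the product of $k$ and an integer is $\pm1$. Hence $k=\pm1$.
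\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Theorem \ref{thm:general}(1), since all $o_j$ vanish. Part (2) follows from Theorem \ref{thm:seidel}, Theorem \ref{thm:general}(2) and Lemma \ref{lem:ks}(1).

For (3), take any Floer data defining $\CO$, and suppose that $x^c\one$ occurs in $\CO(\Gamma_W)(e^\bb)$. Cap the corresponding curve with the constant section at the minimum of $f$, which has index zero. The result is a smooth section of $\cE$ with the same index. Let $r_j\in\Z$ be the winding number of $z_j$ along its boundary. These numbers may now be negative, but the proof of Lemma \ref{lem:index} is topological and still applies. It gives
\[\textstyle c=\chi_0+\alpha(r)+s\chi_I,\qquad s+\sum r_j=0.\]
If $c_0=0$, then $s=-1$ and $\sum r_j=1$, while all entries of $Ar$ are positive. This contradicts Lemma \ref{lem:lattice}(2). So $x_0$ divides $g$. By Theorem \ref{thm:seidel} and Lemma \ref{lem:ks}(2), the coefficient of $x_0$ in $g$ is nonzero. Therefore $g$ is $x_0$ times an invertible power series, and
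\[W_\bL|_{g=0}=W_\bL|_{x_0=0}=W^T.\qedhere\]
\end{proof}

\end{document}
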